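\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{A Short Proof that Modules Need Not Be Quantizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Willwacher found a Poisson structure $\pi$ on $\R^n$, with $\pi(0)=0$, such that evaluation at $0$ does not deform to a character of
\begin{enumerate}
\item the Kontsevich star product of $\pi$, nor of
\item the Kontsevich star product of any formal extension $\pi_\epsilon$ of $\pi$ with $\pi_\epsilon(0)=0$.
\end{enumerate}
We prove both statements by one short calculation, starting from the definition of the star product. It needs no quantization of coisotropic submanifolds, no Duflo formula and no Lie algebra cohomology. The case $\pi_\epsilon(0)\neq0$, which Willwacher left open, is not addressed.
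\end{abstract}
\maketitle

\section*{A quick route through this note}
\begin{enumerate}
\item The result is Theorem \ref{thm:main}, and the example is \eqref{equ:example}.
\item Equations \eqref{equ:first} and \eqref{equ:second} give two formulas for the number $\rho_2(\Psi)$.
\item By Lemma \ref{lem:weights}, the first gives a nonzero value and the second gives zero.
\end{enumerate}

\section{Introduction}

Let $\pi$ be a Poisson structure on $\R^n$, with components $\pi^{ij}=\{x^i,x^j\}$. A \emph{formal Poisson structure extending $\pi$} is a series of bivector fields
\[
\pi_\epsilon=\pi+\epsilon\pi_1+\epsilon^2\pi_2+\cdots
\]
that obeys the Jacobi identity. Kontsevich's formula \cite{K} turns it into an associative product
\[
f\star g=fg+\frac{\epsilon}{2}\{f,g\}+O(\epsilon^2)
\]
on $C^\infty(\R^n)[[\epsilon]]$. We write $ev_0(f)=f(0)$.

\begin{defi}
\label{def:quant}
A \emph{quantization of $ev_0$} is a series $\rho=ev_0+\epsilon\rho_1+\epsilon^2\rho_2+\cdots$ of differential operators evaluated at $0$ whose $\C[[\epsilon]]$-linear extension satisfies
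\begin{equation}
\label{equ:char}
\rho(f\star g)=\rho(f)\rho(g)\qquad\text{for all }f,g\in C^\infty(\R^n).
\end{equation}
\end{defi}

Such a $\rho$ kills commutators, so it can exist only if $\pi(0)=0$.

\medskip
\textbf{Question:} Does $\pi(0)=0$ guarantee that $ev_0$ has a quantization?
\medskip

Cattaneo and Felder \cite{CF1,CF2} constructed a candidate for $\rho$, which satisfies \eqref{equ:char} up to an error term called the anomaly. Willwacher \cite{W} answered the question negatively by showing that the anomaly cannot always be removed. To see that its leading coefficient is nonzero, he applies Stokes' theorem to configurations in a quadrant, compares the Kontsevich and Campbell--Baker--Hausdorff products through the Duflo map, and invokes Shoikhet's theorem on wheels \cite{S}. To allow $\pi_\epsilon\neq\pi$ he adds a rigidity argument, based on Whitehead's lemmas, the K\"unneth formula and explicit cohomology computations. We know of no other proof.

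We keep two ideas from \cite{W}. One is to expand \eqref{equ:char} up to order $\epsilon^3$. The other is the shape of the example: a linear structure on $(\alg g\oplus\alg h)^*$, plus the Casimir of $\alg g$ times a $2$-cocycle of $\alg h$. Three changes shorten the argument.
\begin{itemize}
\item We take $\alg h$ perfect. This forces $\rho_1=0$, so that $\pi_1$ drops out of the equations and no rigidity is needed.
\item We apply $\rho$ directly to star products of coordinates. The Cattaneo--Felder construction and its anomaly do not appear.
\item Only two weights then matter. One is the integral of a positive function, up to sign, and the other vanishes by a reflection.
\end{itemize}

\subsection{Kontsevich's Formula}
\label{sec:formula}
We recall the definition from \cite[Section 2]{K}, with $\hbar=\epsilon/2$:
\[
f\star g=\sum_{r\geq0}\Big(\frac\epsilon2\Big)^r\sum_{\Gamma\in G_r}w_\Gamma D_\Gamma(f,g).
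\]
A graph in $G_r$ has $r$ numbered \emph{aerial} vertices $z_1,\dots,z_r$ and two \emph{ground} vertices $s,t$. An ordered pair of edges leaves each aerial vertex and ends at two distinct other vertices. There are no further edges.

To form $D_\Gamma(f,g)$, put an index on each edge. Place $f$ at $s$, $g$ at $t$, and $\pi_\epsilon^{kl}$ at an aerial vertex with outgoing indices $k,l$. Let an edge with index $k$ act on its target as $\partial_k$, multiply the resulting functions, and sum over all indices.

For the weight, regard $z_1,\dots,z_r$ as distinct points of the upper half-plane and put $s=0$, $t=1$. Let
\[
\phi(z,z')=\arg\frac{z'-z}{z'-\bar z}
\]
be the angle at $z$ from the hyperbolic geodesic towards $\infty$ to the one towards $z'$. Then
\begin{equation}
\label{equ:weight}
w_\Gamma=\frac1{r!\,(2\pi)^{2r}}\int\bigwedge_{\text{edges }z\to z'}d\phi(z,z'),
\end{equation}
an absolutely convergent integral. The product $w_\Gamma D_\Gamma$ does not depend on the labelling: renumbering the aerial vertices changes neither factor, and swapping the two edges at a vertex changes the sign of both. The terms with $r\leq1$ add up to $fg+\frac\epsilon2\pi_\epsilon^{kl}\partial_kf\,\partial_lg$. Repeated indices are summed throughout.

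\subsection{Products of Coordinates}
We will meet the two graphs of Figure \ref{fig:graphs}:
\begin{align*}
\Gamma_2&:\quad z_1\to(s,z_2),\quad z_2\to(t,z_1);\\
\Gamma_3&:\quad z_1\to(z_3,z_2),\quad z_2\to(z_3,z_1),\quad z_3\to(s,t).
\end{align*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={inner sep=2pt}]
\node (a) at (0,1.9) {$z_1$}; \node (b) at (2,1.9) {$z_2$};
\node (s) at (0,0) {$s$}; \node (t) at (2,0) {$t$};
\draw[->] (a) to[bend left=18] (b); \draw[->] (b) to[bend left=18] (a);
\draw[->] (a) -- (s); \draw[->] (b) -- (t);
\node (c) at (5,1.9) {$z_1$}; \node (d) at (7,1.9) {$z_2$};
\node (u) at (6,0.9) {$z_3$};
\node (p) at (5,0) {$s$}; \node (q) at (7,0) {$t$};
\draw[->] (c) to[bend left=18] (d); \draw[->] (d) to[bend left=18] (c);
\draw[->] (c) -- (u); \draw[->] (d) -- (u);
\draw[->] (u) -- (p); \draw[->] (u) -- (q);
\end{tikzpicture}
\caption{\label{fig:graphs} The graphs $\Gamma_2$ (left) and $\Gamma_3$ (right).}
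\end{figure}

\begin{lemma}
\label{lem:weights}
$w_{\Gamma_2}\neq0$ and $w_{\Gamma_3}=0$.
\end{lemma}

Both facts are known and can be read off from the expansion in \cite{BK}. The second is the first case of Shoikhet's theorem \cite{S}, who attributes this case to Cattaneo and Felder. We prove both from \eqref{equ:weight} in the Appendix.

When $f$ and $g$ are coordinates, a graph contributes only if each ground vertex receives at most one edge. For $r=2$ this leaves just the eight labellings of $\Gamma_2$. Hence
\begin{equation}
\label{equ:product}
x^i\star x^j=x^ix^j+\frac\epsilon2\pi_\epsilon^{ij}
+\kappa\epsilon^2(\partial_k\pi_\epsilon^{il})(\partial_l\pi_\epsilon^{jk})
+\epsilon^3T^{ij}+O(\epsilon^4),
\end{equation}
where $\kappa=2w_{\Gamma_2}\neq0$, and $T^{ij}=\frac18\sum_{\Gamma\in G_3}w_\Gamma D_\Gamma(x^i,x^j)$ is computed with $\pi$ in place of $\pi_\epsilon$. The term containing $\kappa$ is symmetric in $i,j$, to all orders in $\epsilon$.

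\section{Statement of the Main Theorem}

\begin{thm}[Willwacher \cite{W}]
\label{thm:main}
For some $n$ there is a Poisson structure $\pi$ on $\R^n$, with $\pi(0)=0$, that has the following property. If $\pi_\epsilon$ is any formal Poisson structure extending $\pi$ with $\pi_\epsilon(0)=0$, for instance $\pi_\epsilon=\pi$, then $ev_0$ has no quantization for the Kontsevich star product of $\pi_\epsilon$.
\end{thm}

\section{The Proof}

Let $\pi_\epsilon(0)=0$ and suppose that $\rho$ is a quantization of $ev_0$. We first derive two constraints on $\rho_2$, under an assumption on $\pi$ that our example will satisfy:
\begin{equation}
\label{equ:perfect}
\text{every coordinate $x^k$ is a constant multiple of some $\pi^{ij}$.}
\end{equation}

\subsection{Order $\epsilon^1$}
Since $\pi(0)=0$, the coefficient of $\epsilon$ in \eqref{equ:char} is
\[
\rho_1(fg)=\rho_1(f)g(0)+f(0)\rho_1(g).
\]
So $\rho_1$ is a tangent vector at $0$, and is determined by its values on the coordinates.

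\subsection{Order $\epsilon^2$}
Put $K^{ij}=\partial_k\pi^{il}(0)\,\partial_l\pi^{jk}(0)$. Apply $\rho$ to \eqref{equ:product} and take the coefficient of $\epsilon^2$. As $\pi_1(0)=0$, we get
\[
\rho_1(x^i)\rho_1(x^j)=\rho_2(x^ix^j)+\tfrac12\rho_1(\pi^{ij})+\kappa K^{ij}.
\]
The antisymmetric part says that $\rho_1(\pi^{ij})=0$. By \eqref{equ:perfect}, it follows that $\rho_1=0$. What remains is
\begin{equation}
\label{equ:first}
\rho_2(x^ix^j)=-\kappa K^{ij}.
\end{equation}

\subsection{Order $\epsilon^3$}
By \eqref{equ:product},
\[
x^i\star x^j-x^j\star x^i=\epsilon\pi_\epsilon^{ij}+\epsilon^3(T^{ij}-T^{ji})+O(\epsilon^4).
\]
This commutator is killed by $\rho=ev_0+\epsilon^2\rho_2+O(\epsilon^3)$. Since $\pi_\epsilon^{ij}(0)=0$, the coefficient of $\epsilon^3$ gives
\begin{equation}
\label{equ:second}
\rho_2(\pi^{ij})=T^{ji}(0)-T^{ij}(0).
\end{equation}
Neither \eqref{equ:first} nor \eqref{equ:second} involves $\pi_1,\pi_2,\dots$

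\subsection{The Counterexample}
Take $n=8$, write $E,F,H,P,Q$ for $x^4,\dots,x^8$, and set
\[
\Psi=(x^1)^2+(x^2)^2+(x^3)^2.
\]
Up to antisymmetry, the nonzero brackets of coordinates are
\begin{equation}
\label{equ:example}
\begin{gathered}
\{x^1,x^2\}=x^3,\qquad\{x^2,x^3\}=x^1,\qquad\{x^3,x^1\}=x^2,\\
\{H,E\}=2E,\qquad\{H,F\}=-2F,\qquad\{E,F\}=H,\\
\{H,P\}=\{E,Q\}=P,\qquad\{Q,H\}=\{F,P\}=Q,\qquad\{P,Q\}=\Psi.
\end{gathered}
\end{equation}
Clearly $\pi(0)=0$ and \eqref{equ:perfect} holds.

\begin{lemma}
The bracket \eqref{equ:example} satisfies the Jacobi identity.
\end{lemma}
\begin{proof}
It suffices to check this on coordinates. The function $\Psi$ has zero bracket with each of them. So on the span of $\Psi$ and the coordinates, the bracket is that of the Lie algebra $\alg{so}_3\oplus(\alg{sl}_2\ltimes\alg{heis})$, where $\alg{sl}_2$ acts in the standard way on the Heisenberg algebra $\alg{heis}=\langle P,Q,\Psi\rangle$.
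\end{proof}

\begin{lemma}
\label{lem:T}
For this $\pi$ we have $T^{78}(0)=T^{87}(0)=0$.
\end{lemma}
\begin{proof}
Take $\Gamma\in G_3$ and a choice of indices giving a nonzero summand of $D_\Gamma(P,Q)(0)$ or $D_\Gamma(Q,P)(0)$. Each ground vertex receives exactly one edge, with index $7$ or $8$. The other four edges end at the three aerial vertices. So one of these, say $z_3$, receives an edge from each of $z_1$ and $z_2$.

The only nonlinear entry in \eqref{equ:example} is $\Psi$, so these two edges have indices in $\{1,2,3\}$. Since $\pi^{kl}=0$ for $k\leq3<l$, the other edges leaving $z_1$ and $z_2$ also have indices in $\{1,2,3\}$. They therefore cannot end on the ground, and must be $z_1\to z_2$ and $z_2\to z_1$. Both edges to the ground then start at $z_3$. Thus $\Gamma$ is a labelling of $\Gamma_3$, whose weight is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
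The first line of \eqref{equ:example} gives $K^{11}=K^{22}=K^{33}=-2$. If $\rho$ existed, \eqref{equ:first} would yield
\[
\rho_2(\Psi)=6\kappa\neq0.
\]
But $\Psi=\pi^{78}$, so \eqref{equ:second} and Lemma \ref{lem:T} would yield $\rho_2(\Psi)=0$.
\end{proof}

\begin{rem}[A smaller example]
The examples in \cite{W} have $n=5$ for $\pi_\epsilon=\pi$ and $n=7$ for general $\pi_\epsilon$. We took $n=8$ so that only one graph occurs in Lemma \ref{lem:T}. If one is willing to quote the full third order expansion \cite[Introduction]{BK}, then $n=5$ suffices for the whole theorem. In that expansion, the only third order term that differentiates each argument exactly once contains an undifferentiated factor $\pi$. Hence $T^{ij}(0)=0$ whenever $\pi(0)=0$.

Now delete $x^1,x^2,x^3$ from \eqref{equ:example} and put $\Psi=H^2+4EF$. The bracket is Poisson because $\Psi$ is $\alg{sl}_2$-invariant; it is a classical version of the infinitesimal Hecke algebras of \cite{EGG}. Here $K$ is the Killing form of $\alg{sl}_2\ltimes\R^2$, with $K^{HH}=10$ and $K^{EF}=5$. So \eqref{equ:first} gives $\rho_2(\Psi)=-30\kappa$, while \eqref{equ:second} again gives $0$.
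\end{rem}

\appendix

\section{The weights of $\Gamma_2$ and $\Gamma_3$}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
The angle $\phi$ is invariant under real translations and dilations. Instead of fixing $s=0$ and $t=1$ in \eqref{equ:weight}, we may therefore integrate over all real $s<t$ and normalize
\[
z_1=a+\ii\,\frac{1+b}2,\qquad z_2=\ii\,\frac{1-b}2,
\qquad a\in\R,\quad|b|<1,\quad(a,b)\neq(0,0).
\]
The configuration space is connected, so its orientation affects only the overall sign. Absolute convergence lets us use Fubini's theorem.

Both graphs contain the edges $z_1\to z_2$ and $z_2\to z_1$. With $\alpha=\arg(a+\ii b)$ and $\beta=\arg(a+\ii)$, their angles are $\alpha+\beta$ and $\alpha-\beta$. Hence
\[
\Omega:=d\phi(z_1,z_2)\wedge d\phi(z_2,z_1)=2\,d\beta\wedge d\alpha
=-\frac{2a\,da\wedge db}{(1+a^2)(a^2+b^2)}.
\]
This form has top degree in $(a,b)$, so $z_1$ and $z_2$ may be held fixed in the remaining factors.

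For fixed $z$ and real $s$, the form
\[
\mu_z:=d\phi(z,s)=\frac{2\operatorname{Im}z}{|s-z|^2}\,ds
\]
is a measure on $\R$ with positive density and total mass $2\pi$.

\medskip
\emph{The graph $\Gamma_2$.} Integration over the ground vertices gives
\[
m(a,b)=(\mu_{z_1}\times\mu_{z_2})\{(s,t):s<t\}.
\]
Increasing $a$ translates $\mu_{z_1}$ to the right and leaves $\mu_{z_2}$ unchanged, so $m$ is strictly decreasing in $a$. Pairing $a$ with $-a$, we see that $w_{\Gamma_2}$ is a nonzero multiple of
\[
\int m\,\Omega=\int_{-1}^1\!\int_0^\infty
\frac{2a\,\big(m(-a,b)-m(a,b)\big)}{(1+a^2)(a^2+b^2)}\,da\,db>0.
\]

\medskip
\emph{The graph $\Gamma_3$.} With $z_1,z_2$ fixed, the factor
\[
\Theta=d\phi(z_1,z_3)\wedge d\phi(z_2,z_3)
\]
has top degree in $z_3$, so $z_3$ may be held fixed in the last two factors. Their integral over $s<t$ is $(\mu_{z_3}\times\mu_{z_3})\{s<t\}=\frac12(2\pi)^2$, a constant. It remains to integrate $\Theta$ over $z_3$, for which we use a reflection argument of the kind found in \cite[Section 7]{K}.

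Reflect $z_3$ in the hyperbolic geodesic through $z_1$ and $z_2$. This replaces each of the angles $\phi(z_1,z_3)$ and $\phi(z_2,z_3)$ by a constant minus itself, so it preserves $\Theta$. It also reverses the orientation of the half-plane. Hence $\int\Theta=0$, and $w_{\Gamma_3}=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BK}
R.~Buring and A.~V.~Kiselev, \emph{The expansion $\star$ mod $\bar o(\hbar^4)$ and computer-assisted proof schemes in the Kontsevich deformation quantization}, Exp. Math. \textbf{31} (2022); arXiv:1702.00681.

\bibitem{CF1}
A.~S.~Cattaneo and G.~Felder, \emph{Coisotropic submanifolds in Poisson geometry and branes in the Poisson sigma model}, Lett. Math. Phys. \textbf{69} (2004), 157--175.

\bibitem{CF2}
A.~S.~Cattaneo and G.~Felder, \emph{Relative formality theorem and quantisation of coisotropic submanifolds}, Adv. Math. \textbf{208} (2007), 521--548.

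\bibitem{EGG}
P.~Etingof, W.~L.~Gan and V.~Ginzburg, \emph{Continuous Hecke algebras}, Transform. Groups \textbf{10} (2005), 423--447.

\bibitem{K}
M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216; arXiv:q-alg/9709040.

\bibitem{S}
B.~Shoikhet, \emph{Vanishing of the Kontsevich integrals of the wheels}, Lett. Math. Phys. \textbf{56} (2001), 141--149; arXiv:math/0007080.

\bibitem{W}
T.~Willwacher, \emph{A counterexample to the quantizability of modules}, Lett. Math. Phys. \textbf{81} (2007), 265--280; arXiv:0706.0970.

\end{thebibliography}

\end{document}
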